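\documentclass[reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{conditionA}{Assumption A}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\geq{\geqslant}
\def\leq{\leqslant}
\def\RR{\mathbb{R}}
\def\PP{\mathbb{P}}
\def\EE{\mathbb{E}}
\def\WW{\mathbb{W}}
\def\sF{\mathscr{F}}
\def\sG{\mathscr{G}}
\def\sL{\mathscr{L}}
\def\sP{\mathscr{P}}
\def\ep{{\epsilon}}

\begin{document}

\title[A short proof of the strong order for slow-fast MVSDE]
{A short proof of the optimal strong convergence order for slow-fast
McKean-Vlasov equations}
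\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
R\"ockner, Sun and Xie proved that the averaging principle for slow-fast
McKean-Vlasov stochastic differential equations holds with strong order $1/2$.
We give a short proof of this theorem which uses only the Lipschitz and
dissipativity conditions. At each time $s$ we compare the fast component with
the solution of the fast equation whose slow argument is frozen, on the whole
of $[0,s]$, at the value of the averaged solution at time $s$. One contraction
estimate, the Markov property and Gronwall's inequality then give the result.
Neither a time discretization nor a Poisson equation is needed.
\end{abstract}

\maketitle

\section{Introduction}

Consider a complete probability space $(\Omega,\sF,\PP)$ carrying two
independent standard Brownian motions $W^1$ and $W^2$, of dimensions $d_1$ and
$d_2$, and write $\{\sF_t\}_{t\geq0}$ for their completed joint filtration.
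Let $\sP_2(\RR^k)$ be the space of probability measures on $\RR^k$ with finite
second moment, equipped with the $L^2$-Wasserstein distance $\WW_2$, and let
$\sL_U$ denote the law of a random variable $U$. For $\ep>0$, the object of
this paper is the system
\begin{equation}\label{system}
\left\{
\begin{aligned}
dX^\ep_t&=b(t,X^\ep_t,\sL_{X^\ep_t},Y^\ep_t)\,dt
 +\sigma(t,X^\ep_t,\sL_{X^\ep_t})\,dW^1_t,\\
dY^\ep_t&=\frac1\ep f(t,X^\ep_t,\sL_{X^\ep_t},Y^\ep_t)\,dt
 +\frac1{\sqrt\ep}\,g(t,X^\ep_t,\sL_{X^\ep_t},Y^\ep_t)\,dW^2_t,
\end{aligned}
\right.
\end{equation}
with $X^\ep_0=x\in\RR^n$ and $Y^\ep_0=y\in\RR^m$. The coefficients $b$,
$\sigma$, $f$, $g$ take values in $\RR^n$, $\RR^{n\times d_1}$, $\RR^m$,
$\RR^{m\times d_2}$ respectively. According to the averaging principle, $X^\ep$
converges as $\ep\to0$ to the solution $\bar X$ of an equation in which $b$ has
been integrated against the equilibrium of the fast motion. We are interested
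in the estimate
\begin{equation}\label{goal}
\sup_{t\in[0,T]}\EE|X^\ep_t-\bar X_t|^2\leq C\ep,
\end{equation}
that is, in strong convergence of order $1/2$.

There are two classical routes to such estimates. The first, due to
Khasminskii \cite{K}, freezes the slow variable on each interval of a partition
of $[0,T]$; see \cite{L} for the strong order. The second applies It\^o's
formula to the solution of a Poisson equation; see \cite{PV,B,RSXL}.
R\"ockner, Sun and Xie \cite{RSX} carried out both for \eqref{system}. With the
first they obtained order $1/3$ (and $1/2$ if $\sigma\equiv0$), under conditions
on the first derivatives of the coefficients. With the second they obtained
\eqref{goal}, under further conditions on second derivatives. Much of their
work consists in differentiating the frozen semigroup with respect to its
parameters, one of which is a measure.

Recently Sheng, Wu and Yin \cite{SWY} reached order $1/2$ without a Poisson
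equation and without differentiability. They treat more general mean-field
forward-backward systems, which contain \eqref{system} once time is regarded as
a slow variable. The fact that Lipschitz continuity and dissipativity suffice
for \eqref{goal} is therefore theirs. Apart from the steps required by the
backward equation, their method consists of a mesh of size of order $\ep$, a
tracking estimate for the conditional law of the fast component, which controls
the bias, and a time-inhomogeneous Gordin decomposition, which controls the
fluctuations.

Our purpose is to give a proof of \eqref{goal} that needs none of these three
devices. Put $\bar\theta_s=(s,\bar X_s,\sL_{\bar X_s})$. For each $s$ we run
the fast equation from time $0$ to time $s$, with the noise $W^2$ and with the
slow argument held at the \emph{terminal} value $\bar\theta_s$, and we call the
result $\hat Y^\ep_s$. With $X^\ep_s$ in place of $\bar X_s$ this equation
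would be anticipating, but $\bar X$ is independent of $W^2$. The proof rests on
two observations.
\begin{itemize}
\item The fast equation remembers its past only for a time of order $\ep$, and
in this time $\bar\theta$ moves by $O(\sqrt\ep)$. Hence $Y^\ep_s-\hat Y^\ep_s$
is of order $\sqrt\ep$, up to a term that Gronwall's inequality absorbs.
\item Since $\hat Y^\ep_s$ comes from an equation with a constant parameter,
ergodicity applies to it with no error term. Hence the correlations of
$b(\bar\theta_s,\hat Y^\ep_s)-\bar b(\bar\theta_s)$, where $\bar b$ is the
averaged drift, decay exponentially on the time scale $\ep$.
\end{itemize}
We do not even need moment bounds for $(X^\ep,Y^\ep)$ that are uniform in
$\ep$.

Several ingredients come from earlier work. Comparison with a frozen process
followed by a covariance estimate is Khasminskii's idea.
Lemmas~\ref{stability}--\ref{averaged} below are standard, and versions of them
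appear in \cite{RSX}. Driving the fast equation by an averaged slow motion, and
using the independence of the latter from the fast noise, was done for a linear
model by Pepin \cite[Section~6]{P}; it is also similar in spirit to the
coupling proof of propagation of chaos \cite{S}. Frozen equations with a random
parameter are used in \cite{SWY} and by Aleksian and Ottobre \cite{AO}, who
freeze at the values of the averaged solution at the left endpoints of a
partition. The step that we have not found elsewhere is to freeze at the
terminal time, separately for every $s$. This is what removes the partition.

Section~2 states the assumption and the theorem, and Section~3 contains the
proof. Two examples are given in Section~4. The Appendix recalls why the
equations are well posed. The symbol $C_T$ stands for a constant that depends
only on $T$ and the coefficients, never on $\ep$, $x$ or $y$; its value is not
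always the same.

\section{Notations and main results}

We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the Hilbert-Schmidt
norm, and $\|U\|_{L^2}=(\EE|U|^2)^{1/2}$. The three slow arguments of the
coefficients are collected in one parameter
$$
\theta=(t,x,\mu)\in\Theta_T:=[0,T]\times\RR^n\times\sP_2(\RR^n),
$$
and we set
$$
\rho(\theta_1,\theta_2):=|t_1-t_2|+|x_1-x_2|+\WW_2(\mu_1,\mu_2),
\qquad |\theta|:=\rho\big(\theta,(0,0,\delta_0)\big).
$$
Since $\WW_2(\sL_U,\sL_V)\leq\|U-V\|_{L^2}$, we have
\begin{equation}\label{rho}
\big\|\rho\big((t,U,\sL_U),(s,V,\sL_V)\big)\big\|_{L^2}
\leq|t-s|+2\|U-V\|_{L^2}.
\end{equation}

\begin{conditionA}
For every $T>0$ there are $L,\beta>0$ with the following properties. For all
$\theta,\theta_1,\theta_2\in\Theta_T$ and $y_1,y_2\in\RR^m$,
\begin{equation}\label{lip}
\begin{aligned}
|b(\theta_1,y_1)-b(\theta_2,y_2)|+\|\sigma(\theta_1)-\sigma(\theta_2)\|
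&\leq L\big[\rho(\theta_1,\theta_2)+|y_1-y_2|\big],\\
|f(\theta_1,y_1)-f(\theta_2,y_2)|+\|g(\theta_1,y_1)-g(\theta_2,y_2)\|
&\leq L\big[\rho(\theta_1,\theta_2)+|y_1-y_2|\big],
\end{aligned}
\end{equation}
and
\begin{equation}\label{diss}
2\langle f(\theta,y_1)-f(\theta,y_2),y_1-y_2\rangle
+\|g(\theta,y_1)-g(\theta,y_2)\|^2\leq-\beta|y_1-y_2|^2.
\end{equation}
\end{conditionA}

\begin{remark}
Assumption~A follows from condition A1 of \cite{RSX}, which differs from it
only by a factor $3$ in front of the $g$-term in \eqref{diss}. Conditions A2
and A3 of \cite{RSX}, on first and second derivatives, are not assumed.
\end{remark}

The next statement is classical. Its proof is recalled in the Appendix.

\begin{proposition}\label{wellposed}
Let $B$ be a Brownian motion with respect to a complete filtration, and let
$F$, $G$ be Lipschitz on $[0,T]\times\RR^k\times\sP_2(\RR^k)$. For every
$u_0\in\RR^k$, the equation
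$$
dU_t=F(t,U_t,\sL_{U_t})\,dt+G(t,U_t,\sL_{U_t})\,dB_t,\qquad U_0=u_0,
$$
has a unique continuous adapted solution with
$\EE\sup_{t\leq T}|U_t|^2<\infty$.
\end{proposition}

Passing to a marginal does not increase $\WW_2$, so this applies to the pair
$(X^\ep,Y^\ep)$ for each fixed $\ep$. For $\theta\in\Theta_T$, let
$P^\theta_s(z,\cdot)$, $s\geq0$, $z\in\RR^m$, be the transition probabilities
of the frozen equation
\begin{equation}\label{frozen}
dY_s=f(\theta,Y_s)\,ds+g(\theta,Y_s)\,dB_s,
\end{equation}
where $B$ is a $d_2$-dimensional Brownian motion. We shall see that
\eqref{frozen} has a unique invariant probability measure $\nu^\theta$, and
that, with $\bar b(\theta):=\int_{\RR^m}b(\theta,z)\,\nu^\theta(dz)$, the
averaged equation
\begin{equation}\label{aveq}
d\bar X_t=\bar b(t,\bar X_t,\sL_{\bar X_t})\,dt
+\sigma(t,\bar X_t,\sL_{\bar X_t})\,dW^1_t,\qquad\bar X_0=x,
\end{equation}
has a unique solution. The main result reads as follows.

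\begin{theorem}\label{main}
Under Assumption~A, for all $T>0$, $\ep>0$, $x\in\RR^n$ and $y\in\RR^m$,
\begin{equation}\label{rate}
\sup_{t\in[0,T]}\EE|X^\ep_t-\bar X_t|^2\leq C_T(1+|x|^2+|y|^2)\,\ep.
\end{equation}
\end{theorem}

\begin{remark}
Theorem~\ref{main} contains both main results of \cite{RSX}, namely
Theorems~2.3 and~2.5 in the arXiv numbering; for the former, note that
$\ep\leq\ep^{2/3}$ when $\ep\leq1$. The order cannot be improved, see
Example~\ref{sharp}.
\end{remark}

\section{Proof of Theorem \ref{main}}

Subsection~3.1 gives a contraction estimate for the fast equation. In
Subsections~3.2 and~3.3 we derive from it the usual facts on the frozen and the
averaged equations. The new argument is in Subsection~3.4, and Subsection~3.5
concludes. Throughout, Assumption~A holds, $T$, $x$, $y$ are fixed, and
$$
\lambda:=\beta/4,\qquad K:=1+|x|^2+|y|^2.
$$

\subsection{A contraction estimate}

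\begin{lemma}\label{stability}
Let $B$ be a Brownian motion with respect to some filtration. For $i=1,2$, let
$\theta^i$ be a continuous adapted $\Theta_T$-valued process on an interval
$[0,s]$, and let $Y^i$ be an adapted solution of
$$
dY^i_r=\frac1\ep f(\theta^i_r,Y^i_r)\,dr
+\frac1{\sqrt\ep}\,g(\theta^i_r,Y^i_r)\,dB_r,\qquad \EE|Y^i_0|^2<\infty.
$$
Then, with $C_T$ independent of $s$,
$$
\EE|Y^1_s-Y^2_s|^2\leq e^{-2\lambda s/\ep}\,\EE|Y^1_0-Y^2_0|^2
+\frac{C_T}\ep\int_0^se^{-2\lambda(s-r)/\ep}\,
\EE\rho(\theta^1_r,\theta^2_r)^2\,dr.
$$
\end{lemma}

\begin{proof}
Write $\rho=\rho(\theta_1,\theta_2)$ and $\Delta=|y_1-y_2|$. Adding and
subtracting the values of $f$ and $g$ at $(\theta_1,y_2)$, we get from
\eqref{lip}, \eqref{diss} and Young's inequality that
\begin{align*}
&2\langle f(\theta_1,y_1)-f(\theta_2,y_2),y_1-y_2\rangle
+\|g(\theta_1,y_1)-g(\theta_2,y_2)\|^2\\
&\qquad\leq-\beta\Delta^2+2(L+L^2)\rho\Delta+L^2\rho^2
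\leq-2\lambda\Delta^2+C_T\rho^2.
\end{align*}
By It\^o's formula, the drift of $e^{2\lambda r/\ep}|Y^1_r-Y^2_r|^2$ is
therefore at most $C_T\ep^{-1}e^{2\lambda r/\ep}\rho(\theta^1_r,\theta^2_r)^2$.
Localize the martingale part, take expectations and apply Fatou's lemma.
\end{proof}

\subsection{The frozen equation}

\begin{lemma}\label{ergodic}
For each $\theta\in\Theta_T$, equation \eqref{frozen} has a unique invariant
probability measure $\nu^\theta$. The function $\bar b$ is well defined and
Lipschitz on $\Theta_T$. Moreover, for all $s\geq0$ and $z\in\RR^m$,
\begin{align}
\int_{\RR^m}|w|^2P^\theta_s(z,dw)&\leq C_T(1+|\theta|^2+|z|^2),
\label{moment}\\
\Big|\int_{\RR^m}b(\theta,w)P^\theta_s(z,dw)-\bar b(\theta)\Big|
&\leq C_Te^{-\lambda s}(1+|\theta|+|z|).\label{mixing}
\end{align}
\end{lemma}

\begin{proof}
As $f$ and $g$ grow at most linearly, $\pi\mapsto\pi P^\theta_s$ maps
$\sP_2(\RR^m)$ into itself. Lemma~\ref{stability}, with $\ep=1$, constant
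parameters and optimally coupled initial values, gives
\begin{equation}\label{contraction}
\WW_2(\pi_1P^{\theta_1}_s,\pi_2P^{\theta_2}_s)
\leq e^{-\lambda s}\,\WW_2(\pi_1,\pi_2)+C_T\,\rho(\theta_1,\theta_2).
\end{equation}
For fixed $\theta$, the maps $\pi\mapsto\pi P^\theta_s$, $s>0$, are thus
commuting strict contractions of the complete space $\sP_2(\RR^m)$, so they
have a common fixed point $\nu^\theta$. Taking $\pi_i=\nu^{\theta_i}$ in
\eqref{contraction} and letting $s\to\infty$, we find
$$
\WW_2(\nu^{\theta_1},\nu^{\theta_2})\leq C_T\,\rho(\theta_1,\theta_2).
$$
For an $L$-Lipschitz function $\varphi$ one has
$|\int\varphi\,d\pi_1-\int\varphi\,d\pi_2|\leq L\,\WW_2(\pi_1,\pi_2)$, so
$\bar b$ is Lipschitz. The choice $\theta_2=(0,0,\delta_0)$ also shows that
$\WW_2(\nu^\theta,\delta_0)\leq C_T(1+|\theta|)$. Using \eqref{contraction}
once more,
$$
\WW_2\big(P^\theta_s(z,\cdot),\nu^\theta\big)
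\leq e^{-\lambda s}\,\WW_2(\delta_z,\nu^\theta)
\leq C_Te^{-\lambda s}(1+|\theta|+|z|).
$$
This gives \eqref{mixing}, and \eqref{moment} by the triangle inequality.
Finally, by dominated convergence, $\pi P^\theta_s\to\nu^\theta$ weakly for
every probability measure $\pi$, which proves uniqueness.
\end{proof}

\subsection{The averaged equation}

\begin{lemma}\label{averaged}
Equation \eqref{aveq} has a unique solution, and it is adapted to the completed
filtration of $W^1$. The process $\bar\theta_t:=(t,\bar X_t,\sL_{\bar X_t})$
satisfies, for $0\leq r\leq s\leq T$,
\begin{equation}\label{holder}
\EE|\bar\theta_s|^2\leq C_TK,\qquad
\EE\rho(\bar\theta_r,\bar\theta_s)^2\leq C_TK(s-r).
\end{equation}
\end{lemma}

\begin{proof}
Since $\bar b$ and $\sigma$ are Lipschitz, Proposition~\ref{wellposed} gives
existence in the completed filtration of $W^1$ and uniqueness in $\{\sF_t\}$.
By linear growth and It\^o's isometry,
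$$
\EE|\bar X_s-\bar X_r|^2\leq C_T\int_r^s(1+\EE|\bar X_v|^2)\,dv.
$$
With $r=0$, Gronwall's inequality yields
$\sup_{s\leq T}\EE|\bar X_s|^2\leq C_TK$. The right-hand side is then at most
$C_TK(s-r)$, and \eqref{holder} follows from \eqref{rho}.
\end{proof}

\subsection{Estimates for the auxiliary process}

Let $\sG_t:=\sF_t\vee\sigma(W^1_v,\,v\geq0)$. Because $W^1$ and $W^2$ are
independent, $W^2$ is a $\{\sG_t\}$-Brownian motion. The second equation of
\eqref{system} remains valid in this filtration, since its stochastic integral
is the limit of the same Riemann sums. By Lemma~\ref{averaged}, $\bar\theta_s$
is $\sG_0$-measurable for every $s\in[0,T]$. For each such $s$ we may therefore
solve
\begin{equation}\label{Z}
dZ^s_r=\frac1\ep f(\bar\theta_s,Z^s_r)\,dr
+\frac1{\sqrt\ep}\,g(\bar\theta_s,Z^s_r)\,dW^2_r,\qquad Z^s_0=y.
\end{equation}
Here $r\geq0$ is the running time, and $s$ is only a label. We define
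$$
\hat Y^\ep_s:=Z^s_s,\qquad
\xi_s:=b(\bar\theta_s,\hat Y^\ep_s)-\bar b(\bar\theta_s),\qquad s\in[0,T].
$$

For fixed $s$, the entries $s$ and $\sL_{\bar X_s}$ of $\bar\theta_s$ are
deterministic. Hence $r\mapsto(\bar X_s,Z^s_r)$ solves an ordinary autonomous
SDE in $\RR^{n+m}$ with Lipschitz coefficients, whose first component does not
move. The solution of such an equation is Markov with respect to any complete
filtration for which it is adapted and the noise is a Brownian motion
\cite[Theorem~8.6]{LG}. By Brownian scaling, this says that
\begin{equation}\label{markov}
\PP(Z^s_t\in\cdot\mid\sG_r)=P^{\bar\theta_s}_{(t-r)/\ep}(Z^s_r,\cdot),
\qquad0\leq r\leq t.
\end{equation}
Taking $r=0$ and using \eqref{moment} and \eqref{holder}, we get
\begin{equation}\label{Zmoment}
\EE|Z^s_t|^2\leq C_TK,\qquad s\in[0,T],\ t\geq0.
\end{equation}
Each $Z^s$ is continuous in $L^2$, and
$\sup_t\EE|Z^s_t-Z^{s'}_t|^2\leq C_TK|s-s'|$ by Lemma~\ref{stability} and
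\eqref{holder}. So $s\mapsto\hat Y^\ep_s$ is continuous in $L^2$, and we work
with a jointly measurable version of it.

Put $\theta^\ep_t:=(t,X^\ep_t,\sL_{X^\ep_t})$ and
$$
u(s):=\sup_{r\in[0,s]}\EE|X^\ep_r-\bar X_r|^2,
$$
which is finite by Proposition~\ref{wellposed}. The next two lemmas are the two
observations made in the Introduction.

\begin{lemma}\label{close}
For $s\in[0,T]$, we have
$\EE|Y^\ep_s-\hat Y^\ep_s|^2\leq C_T\big[u(s)+K\ep\big]$.
\end{lemma}

\begin{proof}
For $r\leq s$, estimates \eqref{rho} and \eqref{holder} give
$$
\EE\rho(\theta^\ep_r,\bar\theta_s)^2
\leq2\EE\rho(\theta^\ep_r,\bar\theta_r)^2+2\EE\rho(\bar\theta_r,\bar\theta_s)^2
\leq8u(s)+C_TK(s-r).
$$
Apply Lemma~\ref{stability} in the filtration $\{\sG_r\}$ to $Y^\ep$ and $Z^s$,
with $\theta^1_r=\theta^\ep_r$ and $\theta^2_r\equiv\bar\theta_s$. Both
processes start from $y$, so
\[
\EE|Y^\ep_s-Z^s_s|^2
\leq\frac{C_T}\ep\int_0^se^{-2\lambda(s-r)/\ep}\big[u(s)+K(s-r)\big]dr
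\leq C_T\big[u(s)+K\ep\big].\qedhere
\]
\end{proof}

\begin{lemma}\label{fluct}
For $t\in[0,T]$, we have $\EE\big|\int_0^t\xi_s\,ds\big|^2\leq C_TK\ep$.
\end{lemma}

\begin{proof}
Let $0\leq r\leq s\leq T$. Since $\bar\theta_s$ is $\sG_r$-measurable,
\eqref{markov} and \eqref{mixing} give
$$
\big|\EE[\xi_s\mid\sG_r]\big|
\leq C_Te^{-\lambda(s-r)/\ep}\big(1+|\bar\theta_s|+|Z^s_r|\big).
$$
By \eqref{holder} and \eqref{Zmoment}, it follows that
\begin{equation}\label{decay}
\big\|\EE[\xi_s\mid\sG_r]\big\|_{L^2}\leq C_TK^{1/2}e^{-\lambda(s-r)/\ep}.
\end{equation}
The variable $\xi_r$ is $\sG_r$-measurable, so the case $s=r$ reads
$\|\xi_r\|_{L^2}\leq C_TK^{1/2}$. By the Cauchy-Schwarz inequality,
\begin{align*}
\EE\Big|\int_0^t\xi_s\,ds\Big|^2
&=2\int_0^t\!\int_r^t\EE\big\langle\xi_r,\EE[\xi_s\mid\sG_r]\big\rangle\,ds\,dr\\
&\leq C_TK\int_0^t\!\int_r^te^{-\lambda(s-r)/\ep}\,ds\,dr\leq C_TK\ep.\qedhere
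\end{align*}
\end{proof}

\subsection{The proof of Theorem \ref{main}}

\begin{proof}
Subtracting \eqref{aveq} from the first equation of \eqref{system}, we have
\begin{equation}\label{split}
\begin{aligned}
X^\ep_t-\bar X_t={}&\int_0^t\big[b(\theta^\ep_s,Y^\ep_s)
 -b(\bar\theta_s,\hat Y^\ep_s)\big]ds+\int_0^t\xi_s\,ds\\
&+\int_0^t\big[\sigma(\theta^\ep_s)-\sigma(\bar\theta_s)\big]dW^1_s,
\end{aligned}
\end{equation}
where the stochastic integral is taken in the original filtration $\{\sF_t\}$.
By \eqref{lip}, \eqref{rho} and It\^o's isometry,
$$
\EE|X^\ep_t-\bar X_t|^2
\leq C_T\int_0^t\big[u(s)+\EE|Y^\ep_s-\hat Y^\ep_s|^2\big]ds
+3\,\EE\Big|\int_0^t\xi_s\,ds\Big|^2.
$$
Lemmas~\ref{close} and~\ref{fluct} now give
$$
u(t)\leq C_TK\ep+C_T\int_0^tu(s)\,ds,\qquad t\in[0,T].
$$
By Gronwall's inequality $u(T)\leq C_TK\ep$, which is \eqref{rate}.
\end{proof}

\begin{remark}
In \cite{SWY} the supremum over $t$ stands inside the expectation. This form of
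\eqref{rate} also follows from \eqref{decay}, by a continuous-time version of
the maximal inequality of Dedecker and Rio \cite{DR}. Let $\eta$ be a
coordinate of $\xi$ or of $-\xi$, and put $A_t=\int_0^t\eta_s\,ds$ and
$A^*_t=\max_{r\leq t}A_r$. Then $A^*$ is absolutely continuous, with
$dA^*_r=\mathbf 1_{\{A_r=A^*_r\}}\eta_r\,dr$. Integrating the derivative of
$r\mapsto(A^*_r-A_T)^2$ gives
$$
(A^*_T-A_T)^2=A_T^2
-2\int_0^T\!\int_r^T\mathbf 1_{\{A_r=A^*_r\}}\eta_r\,\eta_s\,ds\,dr.
$$
The indicator is $\sG_r$-measurable, so the computation in Lemma~\ref{fluct}
bounds the expectation of the right-hand side by $C_TK\ep$. Hence
$\EE(A^*_T)^2\leq C_TK\ep$. Summing over the $2n$ choices of $\eta$ gives
$\EE\sup_{t\leq T}|\int_0^t\xi_s\,ds|^2\leq C_TK\ep$. Applying Doob's
inequality in \eqref{split}, and then \eqref{rate} and Lemma~\ref{close}, we
obtain
$$
\EE\sup_{t\in[0,T]}|X^\ep_t-\bar X_t|^2\leq C_T(1+|x|^2+|y|^2)\,\ep.
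$$
\end{remark}

\section{Examples}

The first example is the model of \cite[Section~5]{RSX} without its smoothness
conditions.

\begin{example}
Let $\sigma$ and $g$ be constant, and let
$$
b(x,\mu,y)=\int_{\RR^n}b_0(x+z,y)\,\mu(dz),\qquad
f(x,\mu,y)=\int_{\RR^n}f_0(x+z,y)\,\mu(dz),
$$
where $b_0$ and $f_0$ are Lipschitz and, for some $\kappa>0$,
$$
\langle f_0(x,y_1)-f_0(x,y_2),y_1-y_2\rangle\leq-\kappa|y_1-y_2|^2.
$$
Integrating against a coupling of the two measures gives \eqref{lip}, and
\eqref{diss} holds with $\beta=2\kappa$. So Theorem~\ref{main} applies. For
$n=m=1$ one may take $b_0(x,y)=|x-y|$ and $f_0(x,y)=-2y+|x+y|$.
\end{example}

The second is the usual Ornstein-Uhlenbeck example showing that the order is
optimal; see \cite{L,SWY}.

\begin{example}\label{sharp}
Let all dimensions be $1$, let $b(\theta,z)=z$, $f(\theta,z)=-z$ and
$\sigma=g=1$, and start from $y=0$. Then $\nu^\theta=N(0,1/2)$, $\bar b=0$, and
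$$
X^\ep_T-\bar X_T=\int_0^TY^\ep_s\,ds
=\sqrt\ep\int_0^T\big(1-e^{-(T-r)/\ep}\big)\,dW^2_r.
$$
Therefore $\ep^{-1}\EE|X^\ep_T-\bar X_T|^2\to T$ as $\ep\to0$.
\end{example}

\section{Appendix}

\begin{proof}[Proof of Proposition \ref{wellposed}]
On the Banach space of continuous adapted processes with
$\EE\sup_{t\leq T}|U_t|^2<\infty$, define
$$
(\Gamma U)_t=u_0+\int_0^tF(s,U_s,\sL_{U_s})\,ds
+\int_0^tG(s,U_s,\sL_{U_s})\,dB_s.
$$
By linear growth, $\Gamma$ maps this space into itself. Doob's inequality and
the bound $\WW_2(\sL_{U_s},\sL_{V_s})\leq\|U_s-V_s\|_{L^2}$ give a constant
$c$, depending on $T$, $F$ and $G$, such that
$$
\EE\sup_{r\leq t}|(\Gamma U)_r-(\Gamma V)_r|^2
\leq c\int_0^t\EE\sup_{r\leq s}|U_r-V_r|^2\,ds,\qquad t\in[0,T].
$$
Thus $\Gamma^j$ has Lipschitz constant at most $((cT)^j/j!)^{1/2}$. This is
less than $1$ for large $j$, so $\Gamma$ has exactly one fixed point.
\end{proof}

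\end{document}
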